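\documentclass{elsarticle}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{Heat kernel formulae and the Einstein--Hilbert action on noncommutative manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Einstein--Hilbert term of the heat trace, whose existence is usually postulated, from axioms of noncommutative geometry. Consider a regular real spectral triple of dimension $p$ which satisfies the first order condition and is oriented by a Hochschild cycle over its algebra. We prove that $t^{p/2}\Tr(e^{-tD^2})=\alpha_0+O(t)$, and we compute the generalised second coefficient as a Dixmier trace. If the triple is also finite and strongly regular, then $t^{p/2}\Tr(e^{-tD^2})=\alpha_0+\alpha_1t+o(t)$. Both results persist under inner fluctuations. The error term $o(t)$ cannot be improved.
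\end{abstract}

\maketitle

\section{Introduction}

The metric invariants of a spectral triple $(\A,H,D)$ of dimension $p$ are extracted from the functions
$$t\to\Tr(e^{-tD^2}),\qquad s\to\zeta_D(s)=\Tr(|D|^{-s}),$$
the kernel of $D$ being discarded in the second one. For the Dirac operator of a closed spin manifold,
\begin{equation}\label{two terms}
t^{p/2}\Tr(e^{-tD^2})=\alpha_0+\alpha_1t+o(t),\quad t\downarrow0,
\end{equation}
where $\alpha_0$ is a multiple of the volume and $\alpha_1$ is a multiple of the total scalar curvature. The definition of the Einstein--Hilbert action in noncommutative geometry \cite{Co96,Ka,KW} and the spectral action principle \cite{CC} both rest on \eqref{two terms}.

There is a general theory of the first coefficient. Sukochev and Zanin \cite{SZ} proved that generalised limits of the left hand side of \eqref{two terms} compute Dixmier traces, with no geometric assumptions at all (see Theorem \ref{sz} below). The second coefficient is a different matter. Before a generalised limit can even be applied to
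\begin{equation}\label{r def}
r(t)=\frac1t\Big(t^{p/2}\Tr(e^{-tD^2})-\alpha_0\Big),
\end{equation}
one has to know that $\alpha_0$ exists and that $r$ is bounded. A bounded perturbation of $D$ may destroy the latter property. For this reason, expansions beyond the leading term are either assumed, as in the dimension spectrum hypothesis \cite{CM,EI}, or computed in examples such as noncommutative tori \cite{GIV,EILS,CM2}. In this paper we ask whether they follow from the axioms by which Connes \cite{Co96} describes a noncommutative manifold. The conditions we use are listed as (C1)--(C6) in Section \ref{definitions}.

In \cite{Co94}, the Dixmier trace of a Hochschild cycle was identified with a Chern character. For an orientable triple, this makes $|D|^{-p}$ measurable. In \cite[Theorems 1.2.2 and 1.2.3]{SZ2}, that result was sharpened to a heat asymptotic with relative error $O(t^{1/2})$ and to a continuation of the $\zeta$-function to $\Re s>p-1$. We know of no general result which goes further. In Theorem \ref{bounded}, we prove that dimension, regularity, the first order condition and orientability imply
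\begin{equation}\label{intro bounded}
t^{p/2}\Tr(e^{-tD^2})=\alpha_0+O(t).
\end{equation}
Consequently, $\zeta_D$ continues to $\Re s>p-2$ with no pole other than $p$.

In \cite{Ka,KW}, the Einstein--Hilbert action of a manifold was expressed as a noncommutative residue. Combining \eqref{intro bounded} with \cite{SZ}, we obtain an abstract counterpart in Corollary \ref{kkw}. There is a bounded operator $\mathcal R$, built from $D$ and the orientation cycle, such that the Ces\`aro generalised limits of $r$ are the Dixmier traces of $\mathcal R(1+D^2)^{-p/2}$.

Our main result is Theorem \ref{main}. If the triple is also finite and strongly regular, then {\it the expansion \eqref{two terms} holds}. Thus $\mathcal R(1+D^2)^{-p/2}$ is measurable, and the spectral action has both a cosmological and an Einstein--Hilbert term (Corollary \ref{action}). These results remain valid when $D$ is replaced by any of its inner fluctuations. We use no symbol calculus, group action or Diophantine condition.

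In \cite{GIV}, it was observed that heat traces on the noncommutative torus which mix left and right multiplications are sensitive to small divisors. We adapt this observation in Theorem \ref{counterexample}. In every dimension $p\geq2$, there are triples satisfying all our conditions for which the error in \eqref{two terms} is an arbitrarily slowly decaying $o(t)$, and for which $\zeta_D$ is not meromorphic at $p-2$. So the axioms determine exactly two terms of the expansion.

The proof has two parts. First, the orientation cycle provides an integration by parts, as in the proofs of the character formula (compare also \cite{Hi}). We show that the term of order $t^{1/2}$ left over by the cycle of $\A$ is removed by the cycle of the opposite algebra. What remains at order $t$ mixes the two algebras. Second, we separate them by averaging over the unitary group of $\A$, a device going back to \cite{Sch}. Finiteness makes these averages converge uniformly in $t$.

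Our hypotheses differ from those of \cite{Co96} in two respects, apart from the fact that Poincar\'e duality is not needed. The orientation cycle has coefficients in $\A$, whereas \cite{Co96} also allows coefficients in $\A\otimes\A^\circ$; see Remark \ref{scope}. Also, the passage from \eqref{intro bounded} to \eqref{two terms} uses (C6), a noncommutative form of the strong regularity assumed in the reconstruction theorem \cite{Co13}. We do not know whether these two restrictions can be removed.

\section{Definitions and notations}\label{definitions}

Let $H$ be a separable Hilbert space, let $\A\subset B(H)$ be a unital $*$-algebra and let $D$ be a self-adjoint operator with compact resolvent. We write
$$\Delta=D^2,\quad\Lambda=(1+\Delta)^{1/2},\quad G_t=e^{-t\Delta},\quad da=[D,a],\quad\nabla X=[\Delta,X].$$
Note that $\nabla a=D\,da+da\,D$. Let $H^s$, $s\in\mathbb R$, be the Sobolev scale of $\Lambda$ and let $H^\infty=\bigcap_sH^s$. An operator $X$ on $H^\infty$ belongs to $\OP^k$ if $\nabla^nX$ is bounded from $H^{s+k+n}$ to $H^s$ for all $s$ and all $n\geq0$. These spaces are closed under adjoints, and
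$$\OP^k\OP^l\subset\OP^{k+l},\qquad\nabla\OP^k\subset\OP^{k+1},\qquad D\in\OP^1.$$

The Hochschild boundary is
$$b(a_0\otimes\cdots\otimes a_n)=\sum_{i=0}^{n-1}(-1)^ia_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_n+(-1)^na_na_0\otimes a_1\otimes\cdots\otimes a_{n-1}.$$
For a chain $c=\sum_ca_0\otimes\cdots\otimes a_p$, we set $\pi(c)=\sum_ca_0\,da_1\cdots da_p$.

Fix an integer $p\geq1$. We consider the following conditions.
\begin{enumerate}[(C1)]
\item {\it Dimension.} The eigenvalues of $\Lambda^{-p}$ are $O(1/n)$.
\item {\it Regularity.} $\A\subset\OP^0$ and $d\A\subset\OP^0$.
\item {\it Reality and first order.} There is an antiunitary $J$, with $J^2=\pm1$ and $JD=\pm DJ$, such that $\A^\circ=J\A J^{-1}$ commutes with $\A$ and with $d\A$.
\item {\it Orientability.} There is $c\in\A^{\otimes(p+1)}$ with $bc=0$ such that $\gamma=\pi(c)$ equals $1$ if $p$ is odd. If $p$ is even, $\gamma$ is a self-adjoint unitary commuting with $\A$, with $\gamma D=-D\gamma$ and $J\gamma=\pm\gamma J$.
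\item {\it Finiteness.} $\A$ is stable under holomorphic functional calculus. With the right action $\xi a=Ja^*J^{-1}\xi$, the module $H^\infty$ is isomorphic to $e\A^n$ for a projection $e\in M_n(\A)$. Moreover, $\langle\xi,\eta\rangle=\tau((\xi|\eta))$, where $(\xi|\eta)=\sum_i\xi_i^*\eta_i$ and $\tau$ is a faithful positive trace on $\A$.
\item {\it Strong regularity.} Every endomorphism of this module belongs to $\OP^0$, and $[\nabla a,db]\in\OP^0$ for all $a\in\A$, $b\in\A^\circ$.
\end{enumerate}
Condition (C2) is equivalent to the usual one involving $[|D|,\cdot]$; see \cite[Appendix B]{CM} and \cite{U}. In \cite{Co96}, the trace in (C5) is the noncommutative integral. On a spin manifold, $\nabla a$ is a multiple of the covariant derivative along the gradient of $a$, up to a term of order zero. So the second half of (C6) expresses the fact that $D^2$ has a scalar principal symbol.

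Conditions (C1)--(C4) are assumed throughout. In both parities, $\gamma^2=1$ and $\gamma D=(-1)^{p+1}D\gamma$. For the terms of the cycle $c$, we abbreviate
$$P_i=da_1\cdots da_i,\qquad Q_i=da_{i+1}\cdots da_p,\qquad P_0=Q_p=1.$$

Let $\Omega$ be the algebra generated by $\A$ and $d\A$. Let $\E\supset\Omega$ be the algebra of all operators in $\OP^0$ which commute with $\A^\circ$. Set $\Omega^\circ=J\Omega J^{-1}$ and $\E^\circ=J\E J^{-1}$, and let $\Y$ be the algebra generated by $\E$ and $\E^\circ$. The perturbations of $D$ that we allow are the self-adjoint $V\in\E+\E^\circ$. They include all inner fluctuations $V=w\pm JwJ^{-1}$, where $w$ is a self-adjoint one-form.

Unless stated otherwise, $0<t\leq1$. We use the normalised heat trace
$$\phi_t(X)=t^{p/2}\Tr(XG_t).$$
Since $\phi_t(JXJ^{-1})=\overline{\phi_t(X)}$, every statement below has a {\it mirror image}, in which $\A$, $\Omega$, $\E$ are interchanged with $\A^\circ$, $\Omega^\circ$, $\E^\circ$.

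As in \cite{JLO}, we set
$$\langle X_0,\dots,X_n\rangle=\int\Tr(\gamma X_0G_{s_0t}X_1G_{s_1t}\cdots X_nG_{s_nt})\,ds,$$
where the integral is over the simplex $s_i\geq0$, $\sum_is_i=1$, of volume $1/n!$.

A family of operators $Y_t$ belongs to $\T^m$ if
$$\|\Lambda^aY_t\Lambda^b\|_1=O(t^{(m-p-a-b)/2}),\quad\forall a,b\geq0.$$
Multiplication on either side by an element of $\OP^k$, $k\geq0$, maps $\T^m$ to $\T^{m-k}$.

Finally, $\omega$ denotes a dilation invariant generalised limit on $L_\infty(0,\infty)$, $\mathcal M_{1,\infty}$ is the Dixmier ideal, and $(Mx)(u)=\frac1{\log u}\int_1^ux(s)\frac{ds}s$ is the Ces\`aro operator.

\section{Preliminary results}

We quote two theorems and record the estimates needed to move a heat operator. The first theorem is contained in \cite[Theorems 1, 22, 31 and 49]{SZ}. Our $\xi_\omega$ is the normalised version of the functional defined there.

\begin{thm}\label{sz} For every $\omega$, there is a Dixmier trace $\xi_\omega$ such that
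$$(\omega\circ M)\Big(u\to\frac1u\Tr(f(uA)B)\Big)=\Big(\int_0^\infty f(s)\frac{ds}{s^2}\Big)\xi_\omega(AB)$$
for all $0\leq A\in\mathcal M_{1,\infty}$, all $B\in B(H)$ and all bounded $f\in C^2[0,\infty)$ with $f(0)=f'(0)=0$. Every Dixmier trace is of the form $\xi_\omega$.
\end{thm}

The second is the fixed point theorem of Ryll-Nardzewski \cite{NA}.

\begin{thm}\label{rn} Let a group act by weakly continuous affine maps on a nonempty weakly compact convex subset of a Hausdorff locally convex space. Suppose that, for any two distinct points $x,y$ of this subset, the closure of $\{gx-gy\}_g$ does not contain $0$. Then the action has a fixed point.
\end{thm}

\begin{lem}\label{calculus} Let $X\in\OP^k$, $Y\in\OP^l$ and $X_i\in\OP^{k_i}$, all orders being nonnegative, and let $\kappa=\sum_ik_i$.
\begin{enumerate}[i)]
\item $X_0G_{s_0t}\cdots X_nG_{s_nt}\in\T^{-\kappa}$, uniformly on the simplex.
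\item $G_tX-\sum_{n<N}\frac{(-t)^n}{n!}\nabla^n(X)G_t\in\T^{N-k}$.
\item $\phi_t(X)=O(t^{-k/2})$, $\phi_t([X,Y])=O(t^{(1-k-l)/2})$ and $\phi_t(\nabla X)=0$.
\item There is a linear combination $W$ of the products $\gamma X_0\nabla^{j_1}(X_1)\cdots\nabla^{j_n}(X_n)$ with $\sum_ij_i=2$ such that
\begin{align*}
t^{p/2}\langle X_0,\dots,X_n\rangle={}&\frac{\phi_t(\gamma X_0\cdots X_n)}{n!}-t\sum_{i=1}^n\frac{i\,\phi_t(\gamma X_0\cdots\nabla(X_i)\cdots X_n)}{(n+1)!}\\
&+t^2\phi_t(W)+O(t^{(3-\kappa)/2}).
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof} By (C1), $\|\Lambda^NG_t\|_1=O(t^{-(p+N)/2})$. At least one $s_i$ is not less than $1/(n+1)$, and the other heat operators are contractions on every $H^s$. Moving all powers of $\Lambda$ onto $G_{s_it}$ proves i). The Taylor formula for $v\to G_{vu}XG_{(1-v)u}$ reads
$$G_uX=\sum_{n<N}\frac{(-u)^n}{n!}\nabla^n(X)G_u+\frac{(-u)^N}{(N-1)!}\int_0^1(1-v)^{N-1}G_{vu}\nabla^N(X)G_{(1-v)u}\,dv.$$
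Together with i), this yields ii), and iii) follows. For iv), use the same formula to move every heat operator to the right, estimate the remainders by i), and note that $\int(s_0+\cdots+s_{i-1})\,ds=i/(n+1)!$.
\end{proof}

\section{Integration by parts formulae}

We first turn the two properties $\pi(c)=\gamma$ and $bc=0$ into identities. Below, $S$ is any linear map from $H^\infty$ to $H$ such that $S\Lambda^{-k}$ is bounded for some $k$. It need not be regular.

\begin{lem}\label{identities} We have
\begin{equation}\label{euler}
\sum_{i=1}^p(-1)^{i-1}\sum_ca_0P_{i-1}\nabla(a_i)Q_i=2D\gamma-\sum_cda_0\,Q_0
\end{equation}
and, for $1\leq i\leq p$,
\begin{equation}\label{parts}
(-1)^{i-1}\sum_c\Tr(a_0SP_{i-1}[G_t,a_i]Q_i)=-\sum_c\Tr(a_0[S,a_1]\,da_2\cdots da_i\,G_tQ_i).
\end{equation}
\end{lem}
\begin{proof} Expanding $D\pi(c)-(-1)^p\pi(c)D=2D\gamma$ by the graded Leibniz rule gives \eqref{euler}. To obtain \eqref{parts}, evaluate the functional
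$$x_0\otimes\cdots\otimes x_{p-1}\to\Tr(x_0S\,dx_1\cdots dx_{i-1}\,G_t\,dx_i\cdots dx_{p-1})$$
on $bc=0$. Since $d$ is a derivation, the terms cancel in pairs except at the positions of $S$ and $G_t$, where they leave commutators.
\end{proof}

\begin{lem}\label{wick} Let $k\geq1$. Suppose that $S\Lambda^{-k}$ and $[S,a]\Lambda^{1-k}$, $a\in\A$, are bounded. Then
$$2t\,\phi_t(SD\gamma)=p\,\phi_t(\partial S)+O(t^{1-k/2}),\qquad\text{where }\ \partial S=\sum_ca_0[S,a_1]Q_1.$$
The implied constant is at most a fixed multiple of $\|S\Lambda^{-k}\|+\max_a\|[S,a]\Lambda^{1-k}\|$, where $a$ runs through the entries of $c$.
\end{lem}
\begin{proof} Multiply \eqref{parts} by $t^{p/2}$ and sum over $i$. By Lemma \ref{calculus}, the right hand side becomes $-p\,\phi_t(\partial S)+O(t^{1-k/2})$. On the left, we have $[G_t,a_i]Q_i\in-t\nabla(a_i)Q_iG_t+\T^2$, and interchanging $a_0$ with $S$ costs $O(t^{1-k/2})$. By \eqref{euler}, the left hand side is therefore $-2t\,\phi_t(SD\gamma)+O(t^{1-k/2})$.
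\end{proof}

\begin{cor}\label{leading} The restrictions of $\phi_t$ to the commutant $\A'$ converge in norm as $t\downarrow0$.
\end{cor}
\begin{proof} For $T\in\A'$, take $S=T\gamma D$ and $k=1$. Then $SD\gamma=T\Delta$ and $\partial S=T$. Hence,
$$\frac d{dt}\phi_t(T)=\frac p{2t}\phi_t(T)-\phi_t(T\Delta)=O(t^{-1/2}\|T\|).$$
\end{proof}

Next, we describe the terms which will make up the second coefficient.

\begin{defi}\label{class} Let $\X\subset\OP^2$ be the linear span of the following products.
\begin{enumerate}[i)]
\item $y_0Zy_1Dy_2$ and $y_0Dy_1Zy_2$, where $y_i\in\Y$ and $Z\in\{D\}\cup\nabla\Omega\cup\nabla\Omega^\circ$.
\item $y_0\nabla(y_1)y_2\nabla(y_3)y_4$, where either all $y_i\in\Omega$ or all $y_i\in\Omega^\circ$.
\end{enumerate}
Let $\C$ be the space of continuous functions on $(0,1]$ of the form
$$t\to\phi_t(Y)+t\,\phi_t(X)+O(t^{1/2}),\qquad Y\in\Y,\ X\in\X.$$
\end{defi}

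Every function in $\C$ is bounded, and $\C$ is its own mirror image. The a priori bound for each function in the next lemma is only $O(t^{-1/2})$.

\begin{lem}\label{linear} The following functions of $t$ belong to $\C$.
\begin{enumerate}[i)]
\item $\phi_t(VD)$, for $V\in\E+\E^\circ$.
\item $\phi_t(yDy')$, for $y,y'\in\Omega$.
\item $t^{-1}\phi_t([a,y])$, for $a\in\A$ and $y\in\Omega$.
\end{enumerate}
\end{lem}
\begin{proof} i) Passing to the mirror image if necessary, we may assume that $V\in\E^\circ$. The operator $S=(-1)^{p+1}V\gamma$ commutes with $\A$, and $SD\gamma=VD$. For this $S$, the right hand side of \eqref{parts} vanishes. By Lemma \ref{calculus} ii),
$$[G_t,a_i]Q_i\in-t\nabla(a_i)Q_iG_t+\frac{t^2}2\big(\nabla^2(a_i)Q_i+2\nabla(a_i)\nabla(Q_i)\big)G_t+\T^3.$$
Here, $\nabla a=D\,da+da\,D$ and $\nabla^2a=D\nabla(da)+\nabla(da)D$. Summing over $i$ and using \eqref{euler}, we find $X\in\X$ such that
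$$2\phi_t(VD)=\phi_t\Big(S\sum_cda_0\,Q_0\Big)+t\,\phi_t(X)+O(t^{1/2}).$$

ii) We have $\phi_t(yDy')=\phi_t(y'yD)+t\,\phi_t(yD\nabla y')+O(t^{1/2})$. Since $y'y\in\E$, part i) applies.

iii) We have
$$\phi_t([a,y])=t^{p/2}\Tr(y[G_t,a])=-t\,\phi_t(y\nabla a)+\frac{t^2}2\phi_t(y\nabla^2a)+O(t^{3/2}).$$
The first term is covered by ii), and $y\nabla^2a\in\X$.
\end{proof}

Parts ii) and iii) rely on the mirror image of \eqref{parts}. This is how the orientation of $\A^\circ$ and the first order condition enter.

\section{Boundedness of the second heat coefficient}

Consider the functions
$$\Phi(t)=\sum_c\langle a_0,da_1,\dots,da_p\rangle,\qquad\beta_i(t)=\sum_c\langle da_0,\dots,da_i,D,da_{i+1},\dots,da_p\rangle.$$
The following lemma is the transgression formula for the JLO cocycle \cite{JLO,GS}, evaluated on a Hochschild cycle. We include a proof which covers both parities.

\begin{lem}\label{transgression} We have $(t^{p/2}\Phi)'=\frac12t^{p/2}\sum_{i=0}^p(-1)^i\beta_i$.
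\end{lem}
\begin{proof} Let $\Phi_i$ be obtained from $\Phi$ by inserting the entry $\Delta$ after position $i$, $0\leq i\leq p$. Then $\Phi'=-\sum_i\Phi_i$. Let $N_{ij}$ be obtained from $\Phi$ by inserting $D$ after position $i$ and replacing $da_j$ with $\nabla a_j$. The functional $\Tr(\gamma\,\cdot)$ vanishes on the graded commutator of $D$ with the integrand of $\langle a_0,\dots,da_i,D,\dots,da_p\rangle$. That is,
\begin{equation}\label{super}
\beta_i+2(-1)^i\Phi_i+\sum_{j\leq i}(-1)^{j-1}N_{ij}-\sum_{j>i}(-1)^{j-1}N_{ij}=0.
\end{equation}

The Duhamel formula gives
$$\langle\dots,Xa,Y,\dots\rangle-\langle\dots,X,aY,\dots\rangle=t\langle\dots,X,\nabla a,Y,\dots\rangle,$$
which is read cyclically when $X$ is the last entry. For $0\leq i<p$, evaluate the functional $\langle x_0,dx_1,\dots,dx_i,D,dx_{i+1},\dots,dx_{p-1}\rangle$ on $bc=0$. Each $a_j$, $j\geq1$, occurs undifferentiated in two terms. For $j\neq i+1$, the last formula combines them into one. For $j=i+1$, they are separated by $D$. We apply the formula on both sides of $D$ and pick up the commutator $da_{i+1}$. The result is
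$$(-1)^i\Phi=t\sum_{j\leq i+1}(-1)^{j-1}N_{i+1,j}+t\sum_{j\geq i+1}(-1)^{j-1}N_{ij}.$$
Multiplying by $(-1)^i$, summing over $i$ and using \eqref{super}, we arrive at
$$p\Phi=t\sum_{i=0}^p(-1)^i\beta_i-2t\Phi'.$$
\end{proof}

\begin{lem}\label{rotation} For $0\leq j\leq p$, let $C_j=\sum_cQ_j\gamma a_0P_j$. Then $C_j-1$ is a finite sum of commutators $[a,y]$ with $a\in\A$ and $y\in\Omega$.
\end{lem}
\begin{proof} We have $C_p=\gamma\pi(c)=1$. For $j<p$, apply the map
$$x_0\otimes\cdots\otimes x_{p-1}\to dx_{j+1}\cdots dx_{p-1}\,\gamma\,dx_0\cdots dx_j$$
to $bc=0$. Using the Leibniz rule and $\gamma\,da_p=(-1)^{p+1}da_p\,\gamma$, we obtain
$$C_{j+1}-C_j=(-1)^j\sum_c[a_{j+1},Q_{j+1}\gamma\,da_0\,P_j].$$
\end{proof}

\begin{lem}\label{duhamel} If $V\in\OP^0$ is self-adjoint, then
$$t^{p/2}\Tr(e^{-t(D+V)^2})=\phi_t(1)-t\,\phi_t(2VD+V^2)+\frac{t^2}2\phi_t((DV+VD)^2)+O(t^{3/2}).$$
\end{lem}
\begin{proof} The operator $D+V$ satisfies (C1) and has the same Sobolev spaces as $D$. So Lemma \ref{calculus} i) remains true for products involving both semigroups. Write $(D+V)^2=\Delta+P$, where $P=DV+VD+V^2\in\OP^1$, and iterate the Duhamel formula. The remainder of order three in $P$ contributes $O(t^{3/2})$. The term of order two is $\frac12t^2\phi_t(P^2)+O(t^{3/2})$, and $P^2\in(DV+VD)^2+\OP^1$.
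\end{proof}

We can now establish \eqref{intro bounded}, in a form which records the structure of the remainder.

\begin{thm}\label{bounded} Assume (C1)--(C4). There is a constant $\alpha_0$ with the following property. For every self-adjoint $V\in\E+\E^\circ$, there are $g_1,g_2\in\C$ such that
$$t^{p/2}\Tr(e^{-t(D+V)^2})=\alpha_0+t\,g_1(t)+\int_0^tg_2(s)\,ds.$$
In particular, the left hand side is $\alpha_0+O(t)$.
\end{thm}
\begin{proof} Set $L_i=\sum_c\gamma a_0P_{i-1}\nabla(da_i)Q_i$. For $y_0,y_1,y_2\in\Omega$, we have
$$\phi_t(y_0\nabla^2(y_1)y_2)=-\phi_t(\nabla(y_0)\nabla(y_1)y_2)-\phi_t(y_0\nabla(y_1)\nabla(y_2)).$$
So the terms with two derivatives $\nabla$ in Lemma \ref{calculus} ii) and iv) contribute only elements of $t\C$. We obtain
$$t^{p/2}\Phi(t)\in\frac{\phi_t(1)}{p!}-\frac t{(p+1)!}\sum_{i=1}^pi\,\phi_t(L_i)+t\C$$
and
$$\phi_t(C_j)=t^{p/2}\sum_c\Tr(\gamma a_0P_jG_tQ_j)\in\phi_t(1)-t\sum_{i>j}\phi_t(L_i)+t\C.$$
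Sum the second relation over $j$ and compare it with the first. By Lemmas \ref{rotation} and \ref{linear} iii),
\begin{equation}\label{phi heat}
p!\,t^{p/2}\Phi(t)\in\frac1{p+1}\sum_{j=0}^p\phi_t(C_j)+t\C\subset\phi_t(1)+t\C.
\end{equation}

By Lemma \ref{calculus} iv), $t^{p/2}\beta_i$ is a linear combination of functions $\phi_t(yDy')$, $y,y'\in\Omega$, plus $t\,\phi_t(X)+O(t^{1/2})$ with $X\in\X$. Lemmas \ref{linear} ii) and \ref{transgression} now show that $(t^{p/2}\Phi)'\in\C$. Integrating and using \eqref{phi heat}, we get the assertion for $V=0$. The general case follows from Lemmas \ref{duhamel} and \ref{linear} i), since $V^2\in\Y$ and $(DV+VD)^2\in\X$.
\end{proof}

Fix $V$ as above. Let $r_V$ be the bounded function \eqref{r def} formed with $D+V$.

\begin{cor}\label{zeta} The function $\zeta_{D+V}$ is holomorphic for $\Re s>p-2$, apart from at most a simple pole at $p$.
\end{cor}
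\begin{proof} Up to an entire function, the Mellin transform gives
\begin{equation}\label{mellin}
\Gamma\Big(\frac s2\Big)\zeta_{D+V}(s)=\frac{2\alpha_0}{s-p}-\frac{2\dim\ker(D+V)}s+\int_0^1t^{(s-p)/2}r_V(t)\,dt.
\end{equation}
\end{proof}

\begin{cor}\label{kkw} There is a bounded operator $\mathcal R$ such that, for every $\omega$,
$$(\omega\circ M)\big(u\to r_V(u^{-2/p})\big)=\xi_\omega(\mathcal R\Lambda^{-p}).$$
\end{cor}
\begin{proof} We have $r_V(t)=g_1(t)+\int_0^1g_2(st)\,ds$. Replacing $g_2(st)$ with $g_2(t)$ changes the Ces\`aro mean at $u$ by $O(|\log s|/\log u)$. So $r_V$ may be replaced with $g_1+g_2$, which equals $\phi_t(Y)+t\,\phi_t(X)+O(t^{1/2})$ for some $Y\in\Y$ and $X\in\X$. Apply Theorem \ref{sz} with $A=\Lambda^{-p}$ and $u=t^{-p/2}$, first to $f(s)=\exp(-s^{-2/p})$ and $B=Y$, and then to $f(s)=s^{-2/p}\exp(-s^{-2/p})$ and $B=X\Lambda^{-2}$. The assertion follows with
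$$\mathcal R=\Gamma\Big(1+\frac p2\Big)\Big(Y+\frac p2X\Lambda^{-2}\Big).$$
\end{proof}

\section{Averaging over the unitary group}

In this section and the next, we assume (C1)--(C6). The algebra $\A$ is then spanned by its unitaries. Let $R$ be the von Neumann algebra generated by $\A$ on $L_2(\A,\tau)$, with its faithful normal trace $\tau$. The left module $H^\infty$ carries the inner product $\{\xi|\eta\}=(J^{-1}\xi|J^{-1}\eta)$. It follows that $R$ acts normally on $H$, commutes with $\A^\circ$, and satisfies
\begin{equation}\label{bounded vector}
\|x\xi\|^2\leq\|\{\xi|\xi\}\|\,\tau(x^*x),\qquad x\in R,\ \xi\in H^\infty.
\end{equation}
Let $\eta_1,\dots,\eta_n$ be the columns of $e$ and let $\xi_i=J\eta_i$. Every $\xi\in H^\infty$ satisfies
$$\xi=\sum_j\eta_j(\eta_j|\xi)=\sum_i\{\xi|\xi_i\}\xi_i.$$

Let $\K\supset\Y$ be the $*$-algebra of those polynomials in $D$ and elements of $\Y$ which belong to $\OP^0$.

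\begin{lem}\label{frames}
\begin{enumerate}[i)]
\item For every $y\in\Y$, there are a row $\br\in\A^N$, a column $\by\in\Y^N$ and a $*$-homomorphism $m:\A\to M_N(\A)$ such that
$$y=\br\by,\qquad\by a=m(a)\by,\quad a\in\A.$$
\item For every $K\in\K$, there are $x_1,\dots,x_L\in\bigcup_k\OP^k$ with $\A K\A\subset\sum_l\A x_l$.
\end{enumerate}
\end{lem}
\begin{proof} i) For $y\in\E^\circ$, take $N=1$, $\by=y$ and $m={\rm id}$. Suppose next that $y\in\E$. The operators $y_{ij}:\xi\to\xi_i(\eta_j|\xi)$ belong to $\E$ by (C6), and $y=\sum_{i,j}\{y\eta_j|\xi_i\}y_{ij}$. The formulae $\mu_{jl}(a)=(\eta_j|a\eta_l)$ and $\nu_{ik}(a)=\{\xi_ia|\xi_k\}$ define $*$-homomorphisms from $\A$ to $M_n(\A)$, and
$$y_{ij}a=\sum_{k,l}\nu_{ik}(\mu_{jl}(a))\,y_{kl}.$$
So i) holds in this case too. It passes to sums by taking direct sums. It passes to products by taking the column $(y_iy'_j)_{i,j}$ and applying $m$ to the entries of $m'(a)$.

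ii) Consider the operators $X$ of finite order for which $X\A$ lies in a finitely generated left $\A$-module of operators of finite order. They form an algebra. This algebra contains $\Y$ by i). It contains $D$, because $Da=aD+da$ and $da\in\sum_{i,j}\A y_{ij}$.
\end{proof}

For a bounded operator $X$ with values in $H$, we set
$$\|X\|_0=\inf\{\varepsilon>0:\ \|qX\|\leq\varepsilon\text{ for a projection }q\in R\text{ with }\tau(1-q)\leq\varepsilon\}.$$
If $\|X\|_0=0$, then $X=0$. The next lemma shows that, on the modules that concern us, strong convergence implies convergence in this sense.

\begin{lem}\label{measure} Let $F\subset\K$ be finite and let $\mathcal N$ be the ultrastrong closure of the linear span of $RF\A$. If a bounded sequence $X_n\in\mathcal N$ tends to $0$ strongly, then $\|X_n\|_0\to0$.
\end{lem}
\begin{proof} By Lemma \ref{frames}, $\A F\A\subset\sum_{l=1}^L\A x_l$. Choose $\chi_k\in H^\infty$ with dense linear span, scaled so that $\sum_k\|\chi_k\|^2$ and all the sums $\sum_k\|\{x_l\chi_k|x_l\chi_k\}\|$ are finite. Put $\iota(X)=(X\chi_k)_k\in\bigoplus_kH$. The map $\iota$ is injective, $R$-linear and ultrastrongly continuous on $B(H)$. Let $\mathcal H_0$ be the Hilbert $R$-module generated by $\iota(\A F\A)$. It contains $\iota(\mathcal N)$, and its von Neumann dimension is finite, because it lies in the module generated by the vectors $\iota(x_l)$.

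Fix $\varepsilon>0$. Choose $K_1,\dots,K_N\in\A F\A$ such that the vectors $\iota(K_j)$ generate a submodule of codimension less than $\varepsilon$ in $\mathcal H_0$. By \eqref{bounded vector}, the module map
$$\Theta:L_2(R)^N\to\mathcal H_0,\qquad\Theta\rho=\sum_j\rho_j\iota(K_j),$$
is bounded. For sufficiently small $\delta>0$, the spectral subspace $\mathcal H_1$ of $\Theta\Theta^*$ for $(\delta^2,\infty)$ still has codimension less than $\varepsilon$.

Let $X\in\mathcal N$ and let $\eta$ be the component of $\iota(X)$ in $\mathcal H_0\ominus\mathcal H_1$. The support of $\eta$ in $R$ has trace equal to the dimension of $\overline{R\eta}$. Hence, there is a projection $q_1$ with $\tau(1-q_1)<\varepsilon$ and $q_1\eta=0$. Then $q_1\iota(X)\in\mathcal H_1$, so that $q_1\iota(X)=\Theta\rho$ with $\|\rho\|_2\leq\delta^{-1}\|\iota(X)\|$. By the Chebyshev inequality for $\sum_j\rho_j\rho_j^*$, there is a projection $q_2$ with $\tau(1-q_2)\leq\varepsilon$ and $\|q_2\rho_j\|\leq\varepsilon^{-1/2}\|\rho\|_2$ for all $j$. Put $q=q_1\wedge q_2$. Since $\iota$ is injective, $qX=\sum_j(q\rho_j)K_j$. Thus,
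$$\tau(1-q)\leq2\varepsilon,\qquad\|qX\|\leq\varepsilon^{-1/2}\delta^{-1}\|\iota(X)\|\sum_j\|K_j\|.$$
It remains to note that $\|\iota(X_n)\|\to0$.
\end{proof}

Let $m:\A\to M_N(\A)$ be a $*$-homomorphism. The unitary group of $\A$ acts on the rows $\bK\in B(H)^N$ with $\bK=\bK m(1)$ by the formula $u\cdot\bK=u\bK m(u^*)$.

\begin{lem}\label{averaging} Let $\bK\in\K^N$ satisfy $\bK=\bK m(1)$. There are a row $\bK_\infty\in B(H)^N$ and convex combinations $\bK_n$ of the rows $u\cdot\bK$ such that
$$a\bK_\infty=\bK_\infty m(a),\quad a\in\A,$$
and, for every column $\mathbf w$ with entries in $\OP^k$, $k\geq0$,
$$\sup_{0<t\leq1}t^{k/2}\big|\phi_t((\bK_n-\bK_\infty)\mathbf w)\big|\to0,\quad n\to\infty.$$
\end{lem}
\begin{proof} Equip $B(H)^N$ with the strong operator topology, whose weak topology is the weak operator topology. The closed convex hull of the orbit of $\bK$ is bounded, metrisable and weakly compact. Its elements have entries in the module $\mathcal N$ determined by the entries of $\bK$. Let $\mathbf X$ be a difference of two of these elements. If $u_n\cdot\mathbf X\to0$, then $\|u_n\cdot\mathbf X\|_0\to0$ by Lemma \ref{measure}. Since $\|\cdot\|_0$ is invariant under the action, $\mathbf X=0$. So Theorem \ref{rn} provides a fixed point $\bK_\infty$. It intertwines $u$ and $m(u)$ for every unitary $u$, and this extends to $\A$ by linearity.

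Choose convex combinations $\bK_n\to\bK_\infty$. By Lemma \ref{measure}, $\|\bK_n-\bK_\infty\|_0\to0$. For $X\in B(H)$, $W\in\OP^k$ and a projection $q\in R$, the Cauchy--Schwarz inequality gives
$$|\phi_t(XW)|\leq\|qX\|\,t^{p/2}\|WG_t\|_1+\phi_t(1-q)^{1/2}\|X\|\,t^{p/4}\|WG_{t/2}\|_2.$$
Both $t^{p/2}\|WG_t\|_1$ and $t^{p/4}\|WG_{t/2}\|_2$ are $O(t^{-k/2})$. By the mirror image of Corollary \ref{leading}, the restrictions of $\phi_t$ to $R$ form a relatively norm compact set of normal functionals. Therefore, $\sup_t\phi_t(1-q)\to0$ as $\tau(1-q)\to0$, and the assertion follows.
\end{proof}

\section{Existence of the Einstein--Hilbert action}

We show that every function in $\C$ has a limit at $0$. All limits in this section are taken as $t\downarrow0$, unless indicated otherwise.

\begin{lem}\label{order zero} For every $K\in\K$, the function $\phi_t(K)$ converges.
\end{lem}
\begin{proof} Apply Lemma \ref{averaging} with $N=1$ and $m={\rm id}$. By Lemma \ref{calculus} iii), $\phi_t(K_n)-\phi_t(K)\to0$ for each $n$. As $n\to\infty$, $\phi_t(K_n)$ tends to $\phi_t(K_\infty)$ uniformly in $t$. Finally, $\phi_t(K_\infty)$ converges by Corollary \ref{leading}, because $K_\infty\in\A'$.
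\end{proof}

Call $Z\in\OP^1$ {\it admissible} if $[Z,\A]\subset\K$. Clearly, $D$ is admissible, and so is the adjoint of an admissible operator. Moreover, {\it $\nabla y$ is admissible for every $y\in\Omega^\circ$}. Indeed,
$$[\nabla y,a]=[\nabla a,y]=[D\,da+da\,D,y]$$
is a polynomial in $D$ and elements of $\Y$. For $y=b\in\A^\circ$, it equals $da\,db+db\,da\in\OP^0$. For $y=db$, it lies in $\OP^0$ by (C6). The general case follows from the Leibniz rule.

\begin{lem}\label{one D} If $K\in\K$, $y\in\Y$ and $Z$ is admissible, then $t\,\phi_t(KZyD)$ and $t\,\phi_t(KDyZ)$ converge.
\end{lem}
\begin{proof} By Lemma \ref{calculus} iii), the second function is the complex conjugate of $t\,\phi_t(K^*Z^*y^*D)+O(t^{1/2})$. So it suffices to treat the first. Since $D=\pm\gamma D\gamma$, we may consider $t\,\phi_t(KZyD\gamma)$ instead.

Write $y=\br\by$ as in Lemma \ref{frames}. Since $\by=m(1)\by$, we may assume that $\br=\br m(1)$. For a row $\mathbf X$ of bounded operators, set
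$$F_t(\mathbf X)=t\,\phi_t(\mathbf XZ\by D\gamma).$$
Our function is $F_t(\bK)+O(t^{1/2})$, where $\bK=K\br$. For every unitary $u\in\A$,
$$(u\cdot\bK)Z\by D\gamma\in u(\bK Z\by D\gamma)u^*+\OP^1.$$
Hence, $F_t(u\cdot\bK)-F_t(\bK)\to0$. By Lemma \ref{averaging}, it suffices to show that $F_t(\bK_\infty)$ converges.

The operator $S=\bK_\infty Z\by$ satisfies
$$[S,a]=\bK_\infty[Z,m(a)]\by,\quad a\in\A,$$
and this commutator is bounded. So Lemma \ref{wick} applies with $k=1$ and yields
$$F_t(\bK_\infty)=\frac p2\phi_t(\bK_\infty\mathbf w)+O(t^{1/2}),\qquad\mathbf w=\sum_cm(a_0)[Z,m(a_1)]\by Q_1\in\K^N.$$
By Lemma \ref{averaging}, $\phi_t(\bK_\infty\mathbf w)$ is the uniform limit of the functions $\phi_t(\bK_n\mathbf w)$. Each of these converges by Lemma \ref{order zero}.
\end{proof}

\begin{lem}\label{no D} If $X=y_0\nabla(y_1)y_2\nabla(y_3)y_4$ with all $y_i\in\Omega^\circ$, then $t\,\phi_t(X)$ converges.
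\end{lem}
\begin{proof} For $a\in\A$, we have
$$[X,a]=y_0[\nabla y_1,a]y_2\nabla(y_3)y_4+y_0\nabla(y_1)y_2[\nabla y_3,a]y_4\in\OP^1.$$
So Lemma \ref{wick} applies to $S=X\gamma D$ with $k=3$. Here, $SD\gamma=X\Delta$ and
$$\partial S\in X+X_1+\OP^1,\qquad X_1=\sum_ca_0[X,a_1]\gamma DQ_1.$$
It follows that
$$\frac d{dt}\phi_t(X)=\frac p{2t}\phi_t(X)-\phi_t(X\Delta)=-\frac p{2t}\phi_t(X_1)+O(t^{-3/2}).$$
Up to a cyclic permutation of its factors, each term of $X_1$ has one of the two forms in Lemma \ref{one D}. By Lemma \ref{calculus} iii), $t\,\phi_t(X_1)$ therefore converges to some $\ell$. Integrating from $t$ to $1$, we conclude that $t\,\phi_t(X)\to p\ell/2$.
\end{proof}

These three lemmas give the main theorem of the paper.

\begin{thm}\label{main} Assume (C1)--(C6). For every self-adjoint $V\in\E+\E^\circ$, in particular for $V=0$ and for every inner fluctuation, there is a constant $\alpha_1(V)$ such that
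$$\Tr(e^{-t(D+V)^2})=\alpha_0t^{-p/2}+\alpha_1(V)t^{1-p/2}+o(t^{1-p/2}),\quad t\downarrow0.$$
\end{thm}
\begin{proof} By Theorem \ref{bounded}, it suffices to show that every function in $\C$ converges. For $Y\in\Y$, the function $\phi_t(Y)$ is covered by Lemma \ref{order zero}. The products in Definition \ref{class} i) are covered, after a cyclic permutation, by Lemma \ref{one D} and its mirror image. The products in Definition \ref{class} ii) are covered by Lemma \ref{no D} and its mirror image.
\end{proof}

\begin{cor} Every Dixmier trace takes the value $\alpha_1(V)$ on $\mathcal R\Lambda^{-p}$. Moreover,
$$\lim_{s\downarrow p-2}(s-p+2)\zeta_{D+V}(s)=\frac{2\alpha_1(V)}{\Gamma(p/2-1)}\quad\text{if }p\geq3,$$
$$\lim_{s\downarrow0}\zeta_{D+V}(s)=\alpha_1(V)-\dim\ker(D+V)\quad\text{if }p=2.$$
\end{cor}
\begin{proof} The first assertion follows from Corollary \ref{kkw} and the last sentence of Theorem \ref{sz}. The others follow from \eqref{mellin}.
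\end{proof}

\begin{cor}\label{action} Let $p\geq2$ and let $f\in C_c^\infty(\mathbb R)$ be even. As $\lambda\to\infty$,
$$\Tr\Big(f\Big(\frac{D+V}\lambda\Big)\Big)=\alpha_0f_p\lambda^p+\alpha_1(V)f_{p-2}\lambda^{p-2}+o(\lambda^{p-2}),$$
where $f_0=f(0)$ and $f_k=\frac2{\Gamma(k/2)}\int_0^\infty f(x)x^{k-1}dx$ for $k>0$.
\end{cor}
\begin{proof} Let $z=1+is$, $s\in\mathbb R$. The identities used in the proof of Theorem \ref{bounded} remain valid when $t$ is replaced with $tz$. Since $|G_{tz}|=G_t$, the estimates in Lemmas \ref{calculus} and \ref{duhamel} acquire only a power of $|z|$. The constant of integration is the same on every ray, because the holomorphic function $w^{p/2}\Phi(w)$ has a bounded derivative near $0$ in every sector $|\arg w|\leq\theta<\pi/2$. Hence, $|r_V(tz)|\leq C|z|^N$ for some $C$ and $N$. By Theorem \ref{main} and the Vitali theorem, $r_V(tz)\to\alpha_1(V)$ for every such $z$.

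There is a Schwartz function $g$ with $f(x)=\int g(s)e^{-zx^2}ds$. For $t=\lambda^{-2}$, the trace in question equals
$$\int g(s)(tz)^{-p/2}\big(\alpha_0+tz\,r_V(tz)\big)\,ds.$$
Since $\int g(s)z^{-k/2}ds=f_k$, the assertion follows by dominated convergence.
\end{proof}

\begin{rem}\label{scope} Suppose that the orientation cycle has coefficients in $\A\otimes\A^\circ$, as in \cite{Co96}. Then $\gamma=\sum_jb_j\pi(c_j)$, where the $c_j$ are cycles over $\A$ and the $b_j\in\A^\circ$ are linearly independent, with $b_1=1$. If $\A''$ is a factor, the $b_j$ remain independent over the commutant of $\A^\circ$. So $\gamma=\pi(c_1)$, and (C4) holds. The product of an even dimensional spin manifold with a finite geometry is covered in a different way. We apply our results to $D_M\otimes1$, with the cycle of the manifold, and to $V=\gamma_M\otimes D_F$. Averaging $D_F$ over the unitary group of the finite algebra shows that $V\in\E+\E^\circ$.
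\end{rem}

\section{A counterexample}

It is natural to ask whether (C1)--(C6) imply a third term, or at least a rate of convergence in Theorem \ref{main}. We show that they imply neither.

Let $p\geq2$ and let $\theta/2\pi$ be irrational. Let $\A$ be the smooth noncommutative torus generated by unitaries $U_1,\dots,U_p$, where $U_1U_2=e^{i\theta}U_2U_1$ and all other pairs commute. Its standard real spectral triple \cite{GVF} consists of
$$H=L_2(\A,\tau)\otimes\mathbb C^N,\quad N=2^{[p/2]},\qquad D_0=\sum_j\delta_j\otimes\gamma^j,\quad\delta_jU_k=\delta_{jk}U_k.$$
Here, $\gamma=\kappa\gamma^1\cdots\gamma^p$ for a constant $\kappa$. Set
$$v=\sum_{k\in\mathbb Z}v_kU_2^k,\quad v_k=\frac{e^{-|k|}}{10},\qquad V={\rm ad}(v)\otimes\gamma^1,\qquad D=D_0+V.$$

\begin{lem} The triple $(\A,H,D)$ satisfies (C1)--(C6).
\end{lem}
\begin{proof} We have $D=\sum_jX_j\otimes\gamma^j$, where $X_1=\delta_1+{\rm ad}(v)$ and $X_j=\delta_j$ for $j\geq2$ are derivations. Since $V$ is regular for $D_0$, the space $H^\infty$ is unchanged, and the classes $\OP^k$ of $D_0$ are contained in those of $D$. Conditions (C1), (C2), (C3), (C5) and the first half of (C6) follow as for $D_0$. The second half of (C6) follows from $\nabla a\in2\sum_jX_j(a)X_j+\OP^0$.

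It remains to find a cycle. Put $w=U_1^*vU_1-v$. Then $\|w\|<1$, and $w$ commutes with $U_2,\dots,U_p$. We have $dU_1=U_1(1+w)\gamma^1$ and $dU_j=U_j\gamma^j$ for $j\geq2$. Hence, the standard cycle
$$c_0=\frac\kappa{p!}\sum_\sigma{\rm sgn}(\sigma)(U_{\sigma(1)}\cdots U_{\sigma(p)})^{-1}\otimes U_{\sigma(1)}\otimes\cdots\otimes U_{\sigma(p)}$$
satisfies $\pi(c_0)=(1+w)\gamma$. As $1+w$ is invertible, every $\gamma^j$ is a one-form. So there is a $p$-chain $c'$ with $\pi(c')=vU_1\gamma$. Since
$$(-1)^p\pi(b(c'\otimes U_1^*))=[\pi(c'),U_1^*]=-w\gamma,$$
the cycle $c=c_0+(-1)^pb(c'\otimes U_1^*)$ satisfies $\pi(c)=\gamma$.
\end{proof}

\begin{lem}\label{example heat} For this triple, $r(t)=4N\pi^{p/2}\rho(t)+O(t^{1/2})$, where
$$\rho(t)=\sum_{k,n\in\mathbb Z}v_k^2\,\psi\Big(\frac{(k\theta-2\pi n)^2}{4t}\Big),\qquad\psi(x)=xe^{-x}.$$
\end{lem}
\begin{proof} We apply Lemma \ref{duhamel} to $D_0$ and $V$. In the basis $U^m$, $m\in\mathbb Z^p$, the operator ${\rm ad}(v)$ has zero diagonal, and
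$$\|{\rm ad}(v)U^m\|^2=q(m_1):=2\sum_kv_k^2(1-\cos(k\theta m_1)).$$
Also, $D_0V+VD_0\in2\delta_1{\rm ad}(v)+\OP^0$. Therefore,
$$t^{p/2}\Tr(e^{-tD^2})=Nt^{p/2}\sum_me^{-t|m|^2}\big(1+t(2tm_1^2-1)q(m_1)\big)+O(t^{3/2}).$$
The assertion follows from the Poisson summation formula, which gives
$$\sum_{j\in\mathbb Z}e^{-tj^2}(2tj^2-1)\cos(jx)=-2\sqrt{\frac\pi t}\sum_{n\in\mathbb Z}\psi\Big(\frac{(x-2\pi n)^2}{4t}\Big).$$
\end{proof}

\begin{thm}\label{counterexample} Let $p\geq2$ and let $\varepsilon(t)>0$ tend to $0$ as $t\downarrow0$. There is a triple satisfying (C1)--(C6) such that
$$\limsup_{t\downarrow0}\frac{|t^{p/2}\Tr(e^{-tD^2})-\alpha_0-\alpha_1t|}{t\,\varepsilon(t)}=\infty$$
and such that $\zeta_D$ has no meromorphic continuation to a neighbourhood of $p-2$.
\end{thm}
\begin{proof} Let $d_k$ be the distance from $k\theta$ to $2\pi\mathbb Z$. Choose $0<h_k\leq e^{-k^2}$ such that $\varepsilon(t)+t^{1/2}\leq e^{-3k}$ for $t\leq h_k^2$. By the Baire theorem, there is an irrational $\theta/2\pi$ with $d_k<h_k$ for infinitely many $k\geq1$. Consider the corresponding triple.

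By dominated convergence, $\rho(t)\to0$, so that $\alpha_1=0$. On the other hand, $\rho(t)\geq v_k^2/4$ for $d_k^2/4\leq t\leq d_k^2/2$. Since $v_k^2=e^{-2k}/100$, the first assertion follows from Lemma \ref{example heat}.

The same lower bound shows that $F(s)=\int_0^1t^{(s-p)/2}\rho(t)\,dt$ diverges for every real $s<p-2$. Since $\rho\geq0$, the Landau theorem implies that $F$ is singular at $p-2$. This singularity is not a pole, because $\rho(t)\to0$ gives $(s-p+2)F(s)\to0$ as $s\downarrow p-2$. The second assertion now follows from \eqref{mellin} and Lemma \ref{example heat}.
\end{proof}

\end{document}
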